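\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Nabla}{\bm{\nabla}}
\newcommand{\Lap}{\bm{\Delta}^{\mathbf{H}}_{\mathfrak{m}}}
\newcommand{\btau}{\bm{\tau}}
\newcommand{\vH}{\overrightarrow{\mathbf{H}}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
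\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}

\title{A short proof of the Bochner--Weitzenb\"ock formula\\ for Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We reprove Ohta's Bochner--Weitzenb\"ock formula for general convex Hamiltonians.
Its two sides are the second derivative of a single log-determinant,
calculated once in volume-preserving coordinates and once in a canonical frame.
The Laplacian comparison theorem is then deduced without any analysis at the base point.
\end{abstract}

\tableofcontents

\section{Introduction}

This note gives a short proof of the Bochner--Weitzenb\"ock formula
\[ \Delta^{du}_{\fm}\big(\bH(du)\big)-d(\Lap u)(\Nabla u)
 =\Ric^{\bH}_{\infty}(du)+\|\Hess^{\bH}u\|^2_{\HS(du)}, \]
established by Ohta \cite[Theorem~4.4]{Oh} for a convex Hamiltonian $\bH$, not necessarily homogeneous,
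and a smooth measure $\fm$.
Here the curvature is that of Agrachev and Gamkrelidze \cite{AG}, with a weight term coming from $\fm$.
We obtain this identity and its dimensional version (Theorem~\ref{th:BW}),
as well as the Laplacian comparison theorem \cite[Theorem~6.2]{Oh} (Theorem~\ref{th:comp}),
with the original definitions, hypotheses and constants.
The parts of \cite{Oh} on functional inequalities and heat flow are not discussed.

The original proof first evolves $u$ by the Hamilton--Jacobi equation and derives Lee's matrix Riccati equation \cite{Le}
for the Hessian of the solution.
To relate the trace of that Hessian to $\Lap$, it then computes the Hessian in coordinates,
using an explicit construction of canonical frames.
The Finsler case had been treated by Ohta and Sturm \cite{OS} with a Riccati equation and the Chern connection.
More recently, Assouline \cite{As} used semisprays and nonlinear connections to prove a Bochner inequality
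for solutions of the stationary Hamilton--Jacobi equation, with a modified curvature and a sharper dimensional constant.
Braun, Gigli, McCann, Ohanyan and S\"amann \cite{BGMOS} gave a direct tensor calculation
for Hamiltonians that are functions of a Lorentzian norm.

Our proof needs no evolution of $u$, no Riccati equation for the Hessian, no connection,
and no coordinate expression for either the Hessian or the curvature.
Move each point $y$ along the trajectory with initial covector $du_y$,
and let $\ell(t)$ be the logarithm of the Jacobian of this map with respect to $\fm$.
We calculate $-\ell''(0)$ in two ways.
\begin{itemize}
\item[(I)] In coordinates where $\fm$ is the Lebesgue measure, Hamilton's equations show that
it is the left side of the formula (Lemma~\ref{lm:I}).
\item[(II)] In a canonical frame $(e^t_j)$, the Jacobian matrix is $\omega(e^t_j,w_i)$,
where $\omega$ is the symplectic form and the vectors $w_i$ do not depend on $t$.
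Its first two derivatives are therefore given by the definitions of the Hessian and the curvature,
and the right side results (Lemma~\ref{lm:II}).
\end{itemize}
The relation between $\Lap u$ and the trace of the Hessian requires no separate argument:
it is the equality of the two values of $\ell'(0)$.

The link between Bochner's formula and the second variation of volume is well known.
For Riemannian manifolds see Villani \cite[Chapter~14]{Vi}, whose approach is followed in \cite{OS},
and Lin \cite{Li}, who also compares two calculations of a volume variation.
Each of our lemmas has precedents too.
The calculation in (I) is close to the Euclidean one of Yang \cite{Ya}, which builds on Schachter's thesis.
Jacobians of Hamiltonian flows are studied through canonical frames in \cite{Le}, \cite[\S 7.2]{Oh} and \cite{ABP}.
Our contribution is to observe that these two calculations, carried out only at $t=0$
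and with the symplectic pairing in (II), already make up the whole proof.
No result of the papers above is assumed.

\section{Preliminaries}

Let $M$ be a smooth $n$-dimensional manifold with a positive $\cC^\infty$-measure $\fm$,
and let $\pi:T^*M\to M$ be the projection.

\subsection{Hamiltonians}

As in \cite{Oh}, the Lagrangian $\bL:TM\to[0,\infty)$ and the Hamiltonian $\bH:T^*M\to[0,\infty)$
are fiberwise Legendre dual $\cC^1$-functions that vanish exactly on the zero sections.
Away from the zero sections they are smooth and have positive-definite fiberwise Hessians.
In the coordinates $(x^i;\alpha_j)$ of $T^*M$ we use the matrices
\[ G:=(\bH_{\alpha_i\alpha_j})_{i,j},\qquad C:=(\bH_{\alpha_ix^j})_{i,j}. \]
The Legendre transform $\btau^*(\alpha):=\sum_i\bH_{\alpha_i}(\alpha)\del_{x^i}$ satisfies
$\alpha(\btau^*(\alpha))=\bH(\alpha)+\bL(\btau^*(\alpha))$,
and $G(\alpha)$ is the inverse of $(\bL_{v^iv^j}(\btau^*(\alpha)))$.

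The vector field $\vH$ and its flow $\Phi_t$ are given by Hamilton's equations
$\dot x=\bH_\alpha$, $\dot\alpha=-\bH_x$.
The flow preserves $\bH$ and the symplectic form $\omega=\sum_i d\alpha_i\wedge dx^i$.
We identify the vertical space $\cV_\alpha:=\ker d\pi_\alpha$ with $T^*_{\pi(\alpha)}M$, so that
\begin{equation}\label{eq:pair}
\omega(\xi,w)=\xi\big(d\pi(w)\big)\qquad\text{for }\xi\in\cV_\alpha,\ w\in T_\alpha(T^*M).
\end{equation}
If $e^t$ is a curve in the fixed vector space $T_\alpha(T^*M)$ and $d\Phi_t(e^t)=(a(t),b(t))$ in coordinates,
then the product rule and the linearized Hamilton equations give
\begin{equation}\label{eq:lin}
d\Phi_t(\dot e^t)=\big(\dot a-Ca-Gb,\ \dot b+\bH_{xx}a+C^{\sT}b\big),
\end{equation}
with the coefficients evaluated at $\Phi_t(\alpha)$.

\subsection{Determinants}

Let $A(t)$ be a smooth curve of matrices with $A(0)=I_n$.
From $(\log\det A)'=\tr(A^{-1}\dot A)$ we get
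\begin{equation}\label{eq:det}
(\log\det A)'(0)=\tr\dot A(0),\qquad
(\log\det A)''(0)=\tr\ddot A(0)-\tr\big(\dot A(0)^2\big).
\end{equation}

\section{Curvature for Hamiltonians}

We recall the definitions from \cite{AG}, \cite{Le} and \cite{Oh}.
Fix $\alpha\in T_x^*M\setminus\{0\}$ and, for small $|t|$, set
\[ \eta(t):=\pi\big(\Phi_t(\alpha)\big),\qquad
 \cJ^t:=(d\Phi_t)^{-1}(\cV_{\Phi_t(\alpha)})\subset T_\alpha(T^*M). \]

\begin{definition}[Canonical frames, curvature]\label{df:frame}
Smooth curves $e_1^t,\dots,e_n^t\in\cJ^t$ form a \emph{canonical frame} if
$\omega(\dot e_i^t,e_j^t)=\delta_{ij}$ and $\ddot e_i^t\in\cJ^t$ for all $i,j,t$.
The \emph{curvature operator} $\bR_\alpha:\cV_\alpha\to\cV_\alpha$ and the \emph{Ricci curvature} are given by
\[ \bR_\alpha(e_i^0):=-\ddot e_i^0,\qquad \Ric^{\bH}(\alpha):=\tr\bR_\alpha. \]
\end{definition}

Canonical frames exist and are unique up to a constant orthogonal matrix
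(Appendix~\ref{sc:app}), so the choice of frame is immaterial.
Fix one, and write
\[ \xi_i(t):=d\Phi_t(e_i^t)\in\cV_{\Phi_t(\alpha)}=T^*_{\eta(t)}M. \]
Let $\vol_{\dot\eta}:=\sqrt{\det(\bL_{v^iv^j}(\dot\eta))}\,dx^1\cdots dx^n=(\det G)^{-1/2}\,dx^1\cdots dx^n$ along $\eta$.

\begin{lemma}\label{lm:frame}
We have $\omega(e_i^t,e_j^t)=\omega(\dot e_i^t,\dot e_j^t)=0$, the vectors $e_i^t,\dot e_j^t$ form a basis of $T_\alpha(T^*M)$, and
$|\xi_1\wedge\dots\wedge\xi_n|=\vol_{\dot\eta}$.
\end{lemma}

\begin{proof}
By \eqref{eq:pair} and the invariance of $\omega$, the form $\omega$ vanishes on $\cJ^t$.
Hence $\omega(e_i^t,e_j^t)=0$, and differentiating $\omega(\dot e_i^t,e_j^t)=\delta_{ij}$ gives
$\omega(\dot e_i^t,\dot e_j^t)=-\omega(\ddot e_i^t,e_j^t)=0$.
Thus $(e_i^t;\dot e_j^t)$ is a symplectic basis.
By \eqref{eq:lin} with $(a,b)=(0,\xi_i)$, the vector $d\Phi_t(\dot e_i^t)$ projects to $-G\xi_i$, so that
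\begin{equation}\label{eq:orth}
\omega(\dot e_i^t,e_j^t)=\xi_j^{\sT}G\xi_i .
\end{equation}
The $\xi_i$ are therefore $G$-orthonormal, and $|\det(\xi_1,\dots,\xi_n)|=(\det G)^{-1/2}$.
\end{proof}

\begin{definition}[Weighted Ricci curvature]
Define $\psi(t)$ by $\fm=e^{-\psi(t)}\vol_{\dot\eta}$ at $\eta(t)$, and put
\[ \Ric^{\bH}_\infty(\alpha):=\Ric^{\bH}(\alpha)+\psi''(0),\qquad
 \Ric^{\bH}_N(\alpha):=\Ric^{\bH}_\infty(\alpha)-\frac{\psi'(0)^2}{N-n} \]
for $N\in[n,\infty)$.
When $N=n$, the last fraction means $0$ if $\psi'(0)=0$, and $+\infty$ otherwise.
\end{definition}

\section{Laplacian}

Throughout this section $u$ is smooth near $x$, and $\alpha:=du_x\neq0$.

\subsection{Gradient, Laplacian and Hessian}

The \emph{gradient}, the \emph{Laplacian} and its linearization at $u$ are
\[ \Nabla u:=\btau^*(du),\qquad \Lap u:=\Div_{\fm}(\Nabla u),\qquad
 \Delta^{du}_{\fm}f:=\Div_{\fm}\big(G(du)\,df\big). \]
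The tangent space at $\alpha$ to the graph of $du$ is complementary to $\cV_\alpha$.
It therefore has a unique basis of the form
\begin{equation}\label{eq:w}
w_i=-\dot e_i^0+\sum_{j=1}^nS_{ij}e_j^0,\qquad i=1,\dots,n.
\end{equation}
By definition (\cite[\S 4.1]{Oh}), the \emph{Hessian} $\Hess^{\bH}u(x)$ is the linear map
$\dot e_i^0\mapsto\sum_jS_{ij}e_j^0$, and $\|\Hess^{\bH}u\|^2_{\HS(du)}:=\sum_{i,j}S_{ij}^2$.
Since $du$ is closed, $\omega$ vanishes on its graph, and Lemma~\ref{lm:frame} gives
$0=\omega(w_i,w_j)=S_{ij}-S_{ji}$. Hence
\begin{equation}\label{eq:HS}
\|\Hess^{\bH}u\|^2_{\HS(du)}=\tr(S^2).
\end{equation}

\subsection{Two calculations of a Jacobian}

For $y$ near $x$ and small $|t|$, define
\[ \cT_t(y):=\pi\big(\Phi_t(du_y)\big),\qquad (\cT_t^*\fm)_x=e^{\ell(t)}\,\fm_x. \]
Thus $\cT_0$ is the identity, $\cT_t(x)=\eta(t)$, and $e^{\ell(t)}$ is the Jacobian of $\cT_t$ at $x$ with respect to $\fm$.

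\begin{lemma}[In coordinates]\label{lm:I}
At $x$,
\[ \ell'(0)=\Lap u,\qquad -\ell''(0)=\Delta^{du}_{\fm}\big(\bH(du)\big)-d(\Lap u)(\Nabla u). \]
\end{lemma}

\begin{proof}
Take coordinates with $\fm=dx^1\cdots dx^n$
(in any chart, replace $x^1$ by a primitive in $x^1$ of the density of $\fm$).
Then $\Div_{\fm}$ is the Euclidean divergence and $\ell(t)=\log\det D\cT_t(x)$,
where $D$ denotes the Jacobian matrix.
Put $V:=\Nabla u$ and $W:=G\,d(\bH(du))$.
With all derivatives of $\bH$ evaluated at $du$, the chain rule gives
\[ DV=C+G\,D^2u,\qquad W=G\big(\bH_x+(D^2u)V\big). \]
Since $\del_t\cT_t=\bH_\alpha(\Phi_t(du))$, Hamilton's equations yield
\[ \del_t\cT_t|_{t=0}=V,\qquad \del_t^2\cT_t|_{t=0}=CV-G\bH_x=(DV)V-W. \]
Now \eqref{eq:det} shows that $\ell'(0)=\Div V$ and
\[ \ell''(0)=\Div\big((DV)V\big)-\Div W-\tr\big((DV)^2\big)=d(\Div V)(V)-\Div W, \]
where the last step is the product rule for $\sum_{i,j}\del_i(V^j\del_jV^i)$.
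\end{proof}

\begin{lemma}[In a canonical frame]\label{lm:II}
We have
\[ \ell'(0)=\tr S-\psi'(0),\qquad -\ell''(0)=\Ric^{\bH}_\infty(\alpha)+\tr(S^2). \]
\end{lemma}

\begin{proof}
Set $B_{ij}(t):=\omega(e_j^t,w_i)$.
The vectors $w_i$ are constant, so \eqref{eq:w}, Lemma~\ref{lm:frame} and $\ddot e_j^0=-\bR_\alpha(e_j^0)$ give
\[ B(0)=I_n,\qquad \dot B(0)=S,\qquad \tr\ddot B(0)=-\Ric^{\bH}(\alpha). \]
Write $w_i=d(du)_x(v_i)$, where $v_1,\dots,v_n$ is a basis of $T_xM$.
The invariance of $\omega$ and \eqref{eq:pair} imply
\[ B_{ij}(t)=\omega\big(\xi_j(t),d\Phi_t(w_i)\big)=\xi_j(t)\big(d\cT_t(v_i)\big). \]
As $\fm=e^{-\psi}|\xi_1\wedge\dots\wedge\xi_n|$ along $\eta$,
the vectors $d\cT_t(v_i)$ span a parallelepiped of $\fm$-volume $e^{-\psi(t)}\det B(t)$.
Hence
\[ \ell(t)=\log\det B(t)-\psi(t)+\psi(0), \]
and the lemma follows from \eqref{eq:det}.
\end{proof}

\subsection{Bochner--Weitzenb\"ock formula}

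\begin{theorem}[Bochner--Weitzenb\"ock formula, \cite{Oh}]\label{th:BW}
If $u$ is smooth near $x$ and $du_x\ne0$, then at $x$
\begin{equation}\label{eq:BW}
\Delta^{du}_{\fm}\big(\bH(du)\big)-d(\Lap u)(\Nabla u)
 =\Ric^{\bH}_\infty(du)+\|\Hess^{\bH}u\|^2_{\HS(du)},
\end{equation}
and, for every $N\in[n,\infty)$,
\begin{equation}\label{eq:NBW}
\Delta^{du}_{\fm}\big(\bH(du)\big)-d(\Lap u)(\Nabla u)
 \ge\Ric^{\bH}_N(du)+\frac{(\Lap u)^2}{N}.
\end{equation}
\end{theorem}

\begin{proof}
Equating the values of $\ell''(0)$ in Lemmas~\ref{lm:I} and~\ref{lm:II}, and using \eqref{eq:HS}, gives \eqref{eq:BW}.
Equating the values of $\ell'(0)$ gives $\Lap u=\tr S-\psi'(0)$.
By the Cauchy--Schwarz inequality,
\[ \frac{(\Lap u)^2}{N}\le\frac{(\tr S)^2}{n}+\frac{\psi'(0)^2}{N-n}
 \le\|\Hess^{\bH}u\|^2_{\HS(du)}+\frac{\psi'(0)^2}{N-n}, \]
which also holds for $N=n$ by our convention.
Together with \eqref{eq:BW}, this is \eqref{eq:NBW}.
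\end{proof}

\begin{remark}
The proof uses only that $\bH$ is smooth with $G>0$ near $du_x$.
It therefore applies unchanged to Hamiltonians with potential or magnetic terms.
\end{remark}

\section{Laplacian comparison theorem}

Assume now that the flow $\Phi_t$ is forward complete, and fix $z\in M$ and $c>0$.

\subsection{The action function}

The set $\Sigma:=\{\beta\in T_z^*M\,|\,\bH(\beta)=c\}$ is a smooth hypersurface of $T^*_zM$ that meets each ray from the origin once,
transversally, because $\bH$ is convex and $\beta(\btau^*(\beta))>0$.
For $(t,\beta)\in(0,\infty)\times\Sigma$ put
\[ E(t,\beta):=\pi\big(\Phi_t(\beta)\big),\qquad
 U(t,\beta):=ct+\int_0^t\bL\big(\btau^*(\Phi_s(\beta))\big)\,ds. \]
In the notation of \cite[\S 6.1]{Oh}, $E(t,\beta)=\exp_z^c(t\beta)$.
Near a point where $dE$ is invertible, the inverse function theorem defines a smooth function $u_z^c$ by
$u_z^c\circ E=U$.
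The following classical fact of Hamilton--Jacobi theory is included for completeness.

\begin{lemma}\label{lm:Gauss}
We have $(du_z^c)_{E(t,\beta)}=\Phi_t(\beta)$.
In particular $\bH(du_z^c)\equiv c$, and $\Nabla u_z^c=\del_tE$ at $E(t,\beta)$.
\end{lemma}

\begin{proof}
Let $\theta:=\sum_i\alpha_i\,dx^i$, so that $d\theta=\omega$ and $\theta(\vH)=\bH+\bL\circ\btau^*$.
Since $\omega(\vH,\cdot)=-d\bH$, Cartan's formula shows that the Lie derivative of $\theta$ along $\vH$ is $d(\bL\circ\btau^*)$.
Therefore
\[ \Phi_t^*\theta=\theta+d\int_0^t\bL\circ\btau^*\circ\Phi_s\,ds. \]
Put $F(t,\beta):=\Phi_t(\beta)$.
As $\theta$ vanishes on vertical vectors, $F^*\theta$ and $dU$ agree on vectors tangent to $\Sigma$.
They also agree on $\del_t$, where both equal $c+\bL(\btau^*(F))$.
Thus $d(u_z^c\circ E)=F^*\theta=F\circ dE$, and $dE$ is invertible.
\end{proof}

\subsection{Laplacian comparison}

For $K\in\R$ and $N\in[n,\infty)$, let $\bs$ be the solution of
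$\bs''+(K/N)\bs=0$ with $\bs(0)=0$ and $\bs'(0)=1$.

\begin{theorem}[Laplacian comparison, \cite{Oh}]\label{th:comp}
Suppose that $\Ric^{\bH}_N\ge K$ on $\bH^{-1}(c)$.
Let $\alpha\in\Sigma$ and $T\in(0,\infty]$ be such that $dE$ is invertible at $(t,\alpha)$ for all $t\in(0,T)$,
and put $\eta(t):=E(t,\alpha)$.
Then, for all $t\in(0,T)$,
\[ \Lap u_z^c\big(\eta(t)\big)\le N\frac{\bs'(t)}{\bs(t)}=
 \begin{cases}
 \sqrt{NK}\cot\big(\sqrt{K/N}\,t\big)&\text{if }K>0,\\
 N/t&\text{if }K=0,\\
 \sqrt{-NK}\coth\big(\sqrt{-K/N}\,t\big)&\text{if }K<0,
 \end{cases} \]
where $u_z^c$ is defined by inverting $E$ near $(t,\alpha)$.
If $K>0$, then $T\le\pi\sqrt{N/K}$.
\end{theorem}

The time $T_\alpha$ of \cite[Theorem~6.2]{Oh} is defined by the invertibility above together with an injectivity condition.
That theorem is thus the case $T=T_\alpha$.

\begin{proof}
The function $f(t):=\Lap u_z^c(\eta(t))$ is smooth on $(0,T)$.
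By Lemma~\ref{lm:Gauss}, the first term of \eqref{eq:NBW} vanishes for $u=u_z^c$, and $\dot\eta=\Nabla u_z^c$.
Hence
\[ f'\le-K-\frac{f^2}{N}. \]
Fix $\ve\in(0,T)$ and put $\sigma(t):=\bs(t-\ve)$. Since $N\sigma''=-K\sigma$,
\[ (\sigma^2f-N\sigma\sigma')'
 =\sigma^2(f'+K)+2\sigma\sigma'f-N(\sigma')^2
 \le-\frac{(\sigma f-N\sigma')^2}{N}\le0. \]
The function $\sigma^2f-N\sigma\sigma'$ vanishes at $\ve$, so it is non-positive on $[\ve,T)$.
Letting $\ve\downarrow0$ gives $f\le N\bs'/\bs$ wherever $\bs\neq0$.
If $K>0$, this bound tends to $-\infty$ as $t\uparrow\pi\sqrt{N/K}$, which forces $T\le\pi\sqrt{N/K}$.
Consequently $\bs>0$ on $(0,T)$ for every $K$.
\end{proof}

\begin{remark}
The last calculation is the usual Sturm-type comparison, used in \cite{WW} and \cite{Oh}.
In \cite{Oh} it starts at $t=0$, and so requires the limit $\bs^2f\to0$ at the singular point $z$.
Starting at $\ve$, another standard device, makes this step unnecessary.
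\end{remark}

\appendix
\section{Appendix: existence and uniqueness of canonical frames}\label{sc:app}

This known fact (see \cite{Le}, \cite{Oh}) serves only to make Definition~\ref{df:frame} and \eqref{eq:w} meaningful.
Let $e^t\in\cJ^t$ and write $d\Phi_t(e^t)=(0,\xi(t))$.
By \eqref{eq:lin}, $d\Phi_t(\dot e^t)=(-G\xi,\dot\xi+C^{\sT}\xi)$.
Applying \eqref{eq:lin} once more, we see that $\ddot e^t\in\cJ^t$ if and only if
\begin{equation}\label{eq:ode}
2G\dot\xi=(CG-GC^{\sT}-\dot G)\,\xi .
\end{equation}
Because $CG-GC^{\sT}$ is skew-symmetric, $\zeta^{\sT}G\xi$ is constant for any two solutions $\xi,\zeta$ of this linear equation.
Since \eqref{eq:orth} holds for arbitrary curves in $\cJ^t$,
the canonical frames correspond exactly to the $n$-tuples of solutions of \eqref{eq:ode}
whose initial values are $G$-orthonormal.
Such tuples exist, and any two differ by a constant orthogonal matrix.

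\end{document}
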